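\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\At}{\widetilde A}
\newcommand{\Bas}{\mathcal C}
\newcommand{\ini}{\mathrm{in}}

\title{A finiteness theorem for polynomial\\ transnormal maps of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every fibre of a polynomial transnormal map is smooth.
Q.-M.~Wang proved the corresponding statement for a single smooth function.
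Its known extensions to maps assume either an integrable normal distribution
or a second equation, involving the Laplacian. We remove both assumptions.
If a finitely generated algebra $A$ of real polynomials is closed under
$(f,g)\mapsto\langle\nabla f,\nabla g\rangle$, then the polynomials algebraic
over $A$ form a finite $A$-module, and after a translation they form a Laplacian
algebra on a subspace. We also prove that the fibres of maximal rank of an analytic
transnormal map on a sphere belong to an equidistant decomposition into
algebraic submanifolds. Finally, we construct smooth transnormal maps of rank one
for which the conclusions of Wang's theorems fail.
\end{abstract}

\maketitle

\section{Introduction}

An isoparametric function satisfies two equations,
$|\nabla f|^2=b(f)$ and $\Delta f=a(f)$. The first makes its regular level sets
parallel, and the second gives them constant mean curvature.
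Wang \cite{Wa} found that the first equation alone, with $b$ smooth, has strong
consequences. On a complete manifold it forces the critical level sets to be
smooth submanifolds. On a Euclidean space or a sphere it also forces the regular
level sets to be isoparametric hypersurfaces. The last assertion is stated
in \cite{Wa} and proved by Miyaoka in \cite{Mi}.

The first equation has an evident analogue for maps. We call a smooth map
$F=(f_1,\ldots,f_q):M\to\RR^q$ on a Riemannian manifold \emph{transnormal} if
\begin{equation}\label{eq:transnormal}
 \langle\nabla f_i,\nabla f_j\rangle=b_{ij}(f_1,\ldots,f_q)
 \qquad(1\leq i,j\leq q)
\end{equation}
for some $b_{ij}\in C^\infty(\RR^q)$. We impose no condition on the rank of $F$.
If $M=\RR^n$ and all $f_i$ and $b_{ij}$ are polynomials, we call $F$ a
\emph{polynomial transnormal map}. Generators of the invariants of a compact
orthogonal group give such a map, and the matrix $(b_{ij})$ then describes the
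orbit space \cite{PS}. Inhomogeneous examples come from Cartan--M\"unzner
polynomials \cite{Mu} and from Clifford systems \cite{Ra}.

Do Wang's theorems hold for transnormal maps? The answers known to us all
add a hypothesis to \eqref{eq:transnormal}. Terng \cite{Te} assumes that the
gradients span an integrable distribution and that the $\Delta f_i$ are functions
of $F$. Alexandrino \cite{Al} keeps integrability and assumes analyticity. He proves that the
components of the regular fibres are leaves of a singular Riemannian foliation
with sections. Mendes and Radeschi \cite{MR1,MR2} drop integrability but keep
the Laplacian. They call a subalgebra of $\RR[x_1,\ldots,x_n]$ a
\emph{Laplacian algebra} if it contains $|x|^2$ and is preserved by $\Delta$,
and they prove that its level sets are equidistant submanifolds.
As far as we know, the question for \eqref{eq:transnormal} alone has remained open,
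even for polynomial maps.

In this paper we answer it affirmatively for polynomial maps and negatively for
smooth maps. The affirmative answer has a precedent in the theorem of
Ababou, Baird and Brossard \cite{ABB} that semiconformal polynomial maps are harmonic.

\subsection*{Main results}

Put
\[
 P=\RR[x_1,\ldots,x_n],\qquad
 B(f,g)=\sum_{a=1}^n\frac{\partial f}{\partial x_a}\frac{\partial g}{\partial x_a}.
\]
Polynomial transnormal maps are the finite generating systems of subalgebras
$A\subset P$ with $B(A,A)\subset A$. A \emph{level set} of an algebra of functions
is a maximal set on which all its elements are constant.

\begin{theorem}\label{thm:main}
Let $A=\RR[f_1,\ldots,f_q]\subset P$ satisfy $B(A,A)\subset A$, and let
$\At\subset P$ consist of the polynomials algebraic over $A$.
\begin{enumerate}
\item The $A$-module $\At$ is finitely generated.
\item After a translation of $\RR^n$, there is a subspace $E$ such that
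the elements of $\At$ are constant along $E^\perp$ and form a Laplacian
algebra on $E$.
\item The level sets of $\At$ are closed, smooth and pairwise equidistant
submanifolds of $\RR^n$. Every fibre of $F=(f_1,\ldots,f_q)$ is a finite
union of them.
\end{enumerate}
\end{theorem}

The polynomials $f_i$ need not be homogeneous or algebraically independent,
and $A$ need not contain a quadratic polynomial.
When $F$ has rank $n$, the theorem characterizes the rings of invariants of
finite groups by a first-order condition (Corollary~\ref{cor:finite}).

The rank of a transnormal map equals that of $(b_{ij}\circ F)$, so it is
constant on each fibre. On a sphere, the fibres of maximal rank are described by polynomials
as soon as $F$ is analytic.

\begin{theorem}\label{thm:sphere}
Let $F:S^{n-1}\to\RR^q$, $n\geq2$, be a real analytic transnormal map.
There is a Laplacian algebra $C\subset P$ such that $F$ is constant on the
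level sets of $C$ in $S^{n-1}$, and each component of a fibre of maximal
rank is a component of a level set of $C$.
\end{theorem}

For smooth maps both of Wang's conclusions can fail, even in rank one.

\begin{theorem}\label{thm:smooth}
Let $\Omega\subset\RR^n$ be a compact convex body with smooth boundary.
There is a smooth transnormal map $F:\RR^n\to\RR^q$, with polynomial $b_{ij}$,
whose fibres are $\Omega$ and the outer parallel hypersurfaces of $\partial\Omega$.
\end{theorem}

The map in Theorem~\ref{thm:smooth} has rank smaller than $q$ everywhere.
We do not decide the case of smooth maps which have rank $q$ at some point.
We also do not prove that the fibres of lower rank in Theorem~\ref{thm:sphere} are smooth.

\subsection*{Outline of the proof}

Call a function \emph{basic} if it is locally constant on the fibres of maximal rank.
The Taylor coefficients in $t$ of $g(x+t\nabla f(x))$ can be computed from $f$ and $g$
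using only $B$ (Lemma~\ref{lem:flow}). Hence the maps $x\mapsto x+t\nabla f(x)$
preserve basic functions. In Section~\ref{sec:laplace} we show that these maps can
degenerate only at the zeros of a determinant formed from basic functions.
It follows that $\Delta$ preserves basic functions.
This is a version of the focal point argument used for singular Riemannian
foliations in \cite{AR}; our version needs no information about the singular fibres.
Theorem~\ref{thm:sphere} is deduced in Section~\ref{sec:sphere}.
Section~\ref{sec:smooth} contains the construction for Theorem~\ref{thm:smooth}.

Finiteness is proved in Section~\ref{sec:finite}. Let $\nu$ be a divisorial
valuation whose centre on $\operatorname{Spec}(A\otimes\CC)$ has codimension one.
If $B$ does not lower $\nu$, then neither does $\Delta$. This is impossible, since
a power of $\Delta$ takes any nonzero $|g|^2$ to a positive constant.
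So $B$ lowers $\nu$, and the inclusion $B(A,A)\subset A$ leaves only two possible
forms for its initial part. In both cases a function with a pole at $\nu$
cannot be polynomial along lines. Thus $\nu\geq0$ on $\At$, and $\At$ is integral over $A$.

\section{Preliminaries}\label{sec:prelim}

We write $H_f$ for the Hessian of $f$. Two closed subsets $L,L'$ of a metric space are
\emph{equidistant} if the distance to each of them is constant on the other.
We use the following consequence of the correspondence between maximal Laplacian
algebras and manifold submetries \cite{MR1}, together with the theorem
that every Laplacian algebra is maximal \cite{MR2}.

\begin{theorem}[\cite{MR1,MR2}]\label{thm:MR}
Let $C$ be a Laplacian algebra on a Euclidean space $E$. The level sets of $C$
in the unit sphere are closed, smooth, possibly disconnected submanifolds,
and they are pairwise equidistant.
\end{theorem}

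A Laplacian algebra is closed under $B$, because
$2B(f,g)=\Delta(fg)-f\Delta g-g\Delta f$. It is therefore graded, since
$B(|x|^2,\cdot)$ is twice the Euler operator. Its level sets in $E$ are the multiples of
those in the unit sphere. By the law of cosines they are again pairwise equidistant.

\subsection{The formal gradient flow}

Let $R$ be a commutative $\QQ$-algebra with a symmetric biderivation $B$.
Extend $B$ to $R[[t]]$ coefficientwise. For $f\in R$, let $S\in R[[t]]$
be the unique solution of the Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
 \partial_tS+\tfrac12B(S,S)=0,\qquad S|_{t=0}=f.
\end{equation}
For $g\in R$ and $j\geq0$, put
\begin{equation}\label{eq:T}
 \mathcal D=\partial_t+B(S,\cdot),\qquad
 T_j(f,g)=\frac1{j!}\,(\mathcal D^jg)\big|_{t=0}.
\end{equation}

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item The element $T_j(f,g)$ is a rational linear combination of expressions obtained
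by applying $B$ exactly $j$ times to $j$ copies of $f$ and one copy of $g$.
The coefficients do not depend on $R$ or $B$.
\item Let $R$ be the ring of smooth functions on an open subset of $\RR^n$, or the field
$\CC(x_1,\ldots,x_n)$, with the standard $B$. Then
\[
 T_j(f,g)=\frac1{j!}\,\partial_t^j\,g\bigl(x+t\nabla f(x)\bigr)\big|_{t=0}.
\]
In particular, $T_j(f,g)=0$ if $g$ is a polynomial of degree less than $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $i$, the coefficient of $t^i$ in $S$ is a combination of iterated
brackets of $i+1$ copies of $f$. By induction on $j$, the coefficient of $t^i$ in
$\mathcal D^jg$ is a combination of iterated brackets of $i+j$ copies of $f$ and one
copy of $g$. This proves (1).

In the setting of (2), $\mathcal D$ is a derivation and
$\mathcal D(\partial_aS)=\partial_a\bigl(\partial_tS+\tfrac12B(S,S)\bigr)=0$. Hence
\[
 \mathcal D^jg=\sum_{a_1,\ldots,a_j}
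 (\partial_{a_1}\cdots\partial_{a_j}g)\,\partial_{a_1}S\cdots\partial_{a_j}S .
\]
Now set $t=0$.
\end{proof}

\section{The Laplacian of a basic function}\label{sec:laplace}

In this section we locate the eigenvalues of the Hessian of a basic function.

Let $U\subset\RR^n$ be open and connected, and let $F:U\to\RR^q$ be a real analytic
transnormal map. Let $m$ be its maximal rank and $U^0$ the dense open set where this rank is attained.
The algebra $\Bas$ of \emph{basic} functions consists of the analytic
functions $g$ on $U$ such that $dg$ vanishes on $\ker dF$ at every point of $U^0$.

On $U^0$ a basic function is locally a function of $F$. The chain rule and
\eqref{eq:transnormal} therefore give $B(\Bas,\Bas)\subset\Bas$.
By density of $U^0$, the differentials of any $m+1$ basic functions are linearly
dependent at every point of $U$.

Fix $f\in\Bas$ and assume that
\begin{equation}\label{eq:lines}
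 \Phi_t(x):=x+t\nabla f(x)\in U\qquad(x\in U,\ t\in\RR).
\end{equation}
This is automatic if $U=\RR^n$. Write $g^t=g\circ\Phi_t$.

\begin{lemma}\label{lem:basic}
If $g\in\Bas$, then $g^t\in\Bas$ for all $t\in\RR$.
\end{lemma}

\begin{proof}
Let $x\in U^0$ and $v\in\ker d_xF$. The function $t\mapsto d_xg^t(v)$ is analytic
on $\RR$. By Lemma~\ref{lem:flow}, its Taylor coefficients at zero are
$d_xT_j(f,g)(v)$, and $T_j(f,g)\in\Bas$. So they all vanish.
\end{proof}

\begin{lemma}\label{lem:det}
For $g_1,\ldots,g_m\in\Bas$, put
\begin{equation}\label{eq:D}
 D(x,t)=\det\bigl(B(g_i^t,g_j)(x)\bigr)_{1\leq i,j\leq m}.
\end{equation}
If $\lambda\neq0$ is an eigenvalue of $H_f(x)$, then $D(x,-1/\lambda)=0$.
\end{lemma}

\begin{proof}
Suppose that $D(x_0,t_0)\neq0$. We must show that
$d_{x_0}\Phi_{t_0}=1+t_0H_f(x_0)$ is invertible.
Near $(x_0,t_0)$ the map $(x,t)\mapsto(t,g_1^t(x),\ldots,g_m^t(x))$ is a submersion.
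For each $t$, the function $f+\frac t2B(f,f)$ is basic. By Lemma~\ref{lem:basic}
its differential lies in the span of the $dg_i^t$. Hence there is a smooth
function $\Sigma$ such that, near $(x_0,t_0)$,
\[
 f+\tfrac t2B(f,f)=u_t\circ\Phi_t,\qquad u_t=\Sigma(t,g_1,\ldots,g_m).
\]
Taking gradients in $x$, we get
\[
 (1+tH_f)\nabla f=(1+tH_f)\,(\nabla u_t)\circ\Phi_t .
\]
The matrix $1+tH_f(x)$ is invertible for a dense set of pairs $(x,t)$.
So $\nabla f=(\nabla u_t)\circ\Phi_t$ near $(x_0,t_0)$.
This says that $y\mapsto y-t_0\nabla u_{t_0}(y)$ is a smooth left inverse
of $\Phi_{t_0}$ near $x_0$.
\end{proof}

\begin{proposition}\label{prop:laplace}
If $f\in\Bas$ satisfies \eqref{eq:lines}, then $\Delta f\in\Bas$.
\end{proposition}

\begin{proof}
Let $x_0\in U^0$, and let $L$ be the component of the fibre through $x_0$.
Choose $g_1,\ldots,g_m$ among the components of $F$ with independent differentials
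at $x_0$. Then $D(x_0,0)\neq0$. Each $D(\cdot,t)$ is basic, hence constant on $L$.
Thus the analytic function $t\mapsto D(x,t)$ is the same for all $x\in L$,
and it has countably many zeros. By Lemma~\ref{lem:det}, the eigenvalues of $H_f$
take countably many values on $L$. Since they are continuous, they are constant on $L$,
and so is their sum.
\end{proof}

\section{Analytic transnormal maps on spheres}\label{sec:sphere}

We prove Theorem~\ref{thm:sphere}. For singular Riemannian foliations,
the passage from the Laplacian to polynomial equations is due to Lytchak and
Radeschi \cite{LR}, who average over the leaves. Here analyticity replaces averaging.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
On $U=\RR^n\setminus\{0\}$ the map $x\mapsto(F(x/|x|),\log|x|)$ is analytic and
transnormal. Let $\Bas$ be its algebra of basic functions, and let
$\Bas_0\subset\Bas$ consist of those which are homogeneous of degree zero.
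If $f\in\Bas_0$, then $\nabla f(x)\perp x$, so \eqref{eq:lines} holds.
By Proposition~\ref{prop:laplace}, the spherical Laplacian $\Delta_S=|x|^2\Delta$
preserves $\Bas_0$.

Put $C=\Bas\cap P$. This algebra contains $|x|^2$ and is closed under $B$,
so it is graded. A homogeneous element of $C$ has the form $|x|^df$ with $f\in\Bas_0$, and
\[
 \Delta(|x|^df)=|x|^{d-2}\bigl(\mu_d^2f+\Delta_Sf\bigr),
 \qquad \mu_d=\sqrt{d(d+n-2)}.
\]
Hence $C$ is a Laplacian algebra.

Let $f\in\Bas_0$, and expand it in spherical harmonics, $f=\sum_{d\geq0}h_d$.
As $f$ is analytic, the $C^1$-norms of the $h_d$ decay exponentially.
Let $v\in\ker dF$ be tangent to the sphere at a point of maximal rank, and put $c_d=dh_d(v)$.
Since $\Delta_S^kf\in\Bas_0$, we have $\sum_dc_d\mu_d^{2k}=0$ for all $k\geq0$.
The function $\sum_dc_d\cos(\mu_d\tau)$ is holomorphic in a strip around the real
axis and has zero Taylor series at $\tau=0$. It therefore vanishes on $\RR$.
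The frequencies $\mu_d$ are distinct, so all $c_d$ are zero.
Thus each $h_d$ is the restriction of an element of $C$.

Applying this to the components of $F$, we see that $F$ is constant on the level
sets of $C$. Conversely, the elements of $C$ are constant on a component $L$ of a
fibre of maximal rank. So $L$ lies in a level set of $C$, which in turn lies in that fibre.
Hence $L$ is a component of this level set.
\end{proof}

\section{A smooth transnormal map with a non-smooth fibre}\label{sec:smooth}

We construct a smooth transnormal curve which is constant on a half-line,
and deduce Theorem~\ref{thm:smooth} from it.

On $R=\RR[z,w]$ consider the derivation and the subalgebra
\[
 \xi=w^3\partial_w+(w^4+zw^2+z^2w)\,\partial_z,\qquad
 Q=\{a\in R:\xi a\in z^5R\}.
\]

\begin{lemma}\label{lem:Q}
The algebra $Q$ is finitely generated and contains $z^6R$.
For $a,a'\in Q$ we have $z^{-4}\,\xi a\,\xi a'\in z^6R$.
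\end{lemma}

\begin{proof}
Only finite generation needs proof. For $u=\sum_{j=0}^5u_j(w)z^j$, the
coefficient of $z^j$ in $\xi u$ is
\[
 (j+1)w^4u_{j+1}+w^3u_j'+jw^2u_j+(j-1)w\,u_{j-1},
\]
where $u_{-1}=0$. Put $u_0=w^{10}$, and define $u_1,\ldots,u_5$ by setting these
coefficients equal to zero for $0\leq j\leq4$. By induction, $u_j$ is a polynomial
divisible by $w^{10-2j}$. Thus $u\in Q$. Moreover $z^6\in Q$ and
$(w^{10}-u)^6\in z^6R\subset Q$. So $z$ and $w$ are integral over $Q$,
and the Artin--Tate lemma applies.
\end{proof}

\begin{lemma}\label{lem:curve}
There is a smooth curve $\gamma(s)=(z(s),w(s))$, $s\in\RR$, which vanishes for
$s\leq0$ and satisfies
\[
 z>0,\qquad z'>0,\qquad \gamma'=z^{-2}\,\xi(\gamma)\qquad(s>0).
\]
\end{lemma}

\begin{proof}
Let $w$ solve
\[
 w'=\frac{w}{(s+w)^2},\qquad w(1/5)=1/10 .
\]
The solution stays positive and $0<w'\leq1/(4s)$, so it exists on $(0,\infty)$.
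We have $w(s)<s$ on $(0,1/5]$. Otherwise, at the largest $s_0<1/5$ with $w(s_0)=s_0$,
we would have $w'(s_0)=1/(4s_0)>1$, which is impossible.
Hence $(\log w)'\geq1/(4s^2)$ on this interval, and $w(s)=O(e^{-1/(4s)})$ as $s\to0$.
Every derivative of $w$ is the product of $w$ and a polynomial in $w$ and $(s+w)^{-1}$.
So $w$ extends smoothly by zero to $s\leq0$.

Put $z=w(s+w)$. For $s>0$ we have $w'=w^3/z^2$ and
\[
 z'=w'(s+w)+w+ww'=\frac{zw^2+z^2w+w^4}{z^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Choose generators $a_1,\ldots,a_q$ of $Q$ which vanish at the origin, with $a_1=z^6$.
By Lemma~\ref{lem:Q}, there are polynomials $b_{ij}$ with
$z^{-4}\,\xi a_i\,\xi a_j=b_{ij}(a_1,\ldots,a_q)$ and $b_{ij}(0)=0$.
Put $\varphi=(a_1,\ldots,a_q)\circ\gamma$. By Lemma~\ref{lem:curve},
$\varphi_i'\varphi_j'=b_{ij}(\varphi)$ on $\RR$. The curve $\varphi$ vanishes on
$(-\infty,0]$ and is injective on $[0,\infty)$.

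Let $\rho$ be the signed distance to $\partial\Omega$, positive outside $\Omega$.
It is smooth, with $|\nabla\rho|=1$, on a neighbourhood of $\{\rho\geq0\}$.
The map $F=\varphi\circ\rho$ has the required properties.
\end{proof}

\begin{remark}
Analyticity cannot be dropped from Theorem~\ref{thm:sphere} either.
Fix $\varepsilon>0$. Let $\chi$ be smooth, equal to $1$ for $s\leq\varepsilon/3$ and to $0$ for
$s\geq2\varepsilon/3$. Let $\psi$ be smooth, with $\psi'>0$ on
$(\varepsilon/4,3\varepsilon/4)$ and $\psi'=0$ elsewhere. The curve
\[
 \Psi(s)=\bigl(\chi(s)\varphi(s),\ \chi(\varepsilon-s)\varphi(\varepsilon-s),\ \psi(s)\bigr)
\]
is injective on $[0,\varepsilon]$, immersive on $(0,\varepsilon)$, and locally constant
outside $[0,\varepsilon]$. Near each point of its image, $\Psi_i'\Psi_j'$ is a smooth function of $\Psi$.
By a partition of unity, $\Psi$ is transnormal. Now take $\varepsilon$ small and compose
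$\Psi$ with a shifted signed distance. This exhibits any closed connected hypersurface
of a sphere as a fibre of maximal rank of a smooth transnormal map.
\end{remark}

\section{The integral closure of a transnormal algebra}\label{sec:finite}

This section contains the proof of Theorem~\ref{thm:main}.
We apply Section~\ref{sec:laplace} with $U=\RR^n$. Then $m$ is the transcendence degree of $A$,
and we may assume $m\geq1$. By the Jacobian criterion, $\At=\Bas\cap P$.
Proposition~\ref{prop:laplace} gives
\begin{equation}\label{eq:closed}
 B(\At,\At)\subset\At,\qquad \Delta\At\subset\At.
\end{equation}

\subsection{Divisorial valuations}

Put $A_\CC=A\otimes\CC$, and let $K\subset\CC(x_1,\ldots,x_n)$ be the field of
fractions of $\At\otimes\CC$. It is finitely generated and algebraic over the field of
fractions of $A_\CC$, hence finite over it. The integral closure $N$ of $A_\CC$ in $K$
is therefore a finite $A_\CC$-module. As a normal Noetherian domain, $N$ is the
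intersection of its localizations at the primes of height one.

Fix such a prime. Let $\nu$ be its valuation, $\mathcal O$ its valuation ring,
and $\mathfrak p$ its contraction to $A_\CC$. Then $A_\CC/\mathfrak p$ has
transcendence degree $m-1$. Choose $g_1,\ldots,g_{m-1}$ among the $f_i$ which are
algebraically independent modulo $\mathfrak p$. Choose $0\neq g\in\mathfrak p$, and put
\[
 g_m=g\bar g\in A\cap\mathfrak p,
\]
where the bar conjugates the coefficients. All the $g_i$ are real polynomials.

Every nonzero polynomial in $g_1,\ldots,g_{m-1}$ has valuation zero, while $\nu(g_m)>0$.
So $g_1,\ldots,g_m$ is a transcendence basis of $K$, and on $\CC(g_1,\ldots,g_m)$
the valuation $\nu$ is a positive multiple of the $g_m$-adic one.
Let $\kappa$ be an algebraic closure of $\CC(g_1,\ldots,g_{m-1})$.
By the Newton--Puiseux theorem there is an embedding
\[
 K\subset\kappa((s)),\qquad s^e=g_m,
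\]
under which $\nu$, after rescaling, is the order in $s$.

For $i<m$, extend $\theta_i=g_i\,\partial/\partial g_i$ to $\kappa$ and let it act on the
coefficients of Laurent series. Put $\theta_m=e^{-1}s\,\partial_s$.
On $K$ these are the unique extensions of the derivations $g_i\,\partial/\partial g_i$.
They satisfy $\nu(\theta_iu)\geq\nu(u)$, and
\begin{equation}\label{eq:beta}
 B(u,v)=\sum_{i,j=1}^m\beta_{ij}\,\theta_iu\,\theta_jv
 \quad(u,v\in K),\qquad \beta_{ij}=\frac{B(g_i,g_j)}{g_ig_j}.
\end{equation}
Put $c=-\min_{i,j}\nu(\beta_{ij})$. Then $\nu(B(u,v))\geq\nu(u)+\nu(v)-c$.
By Lemma~\ref{lem:flow}(1),
\begin{equation}\label{eq:Tbound}
 \nu\bigl(T_j(u,v)\bigr)\geq\nu(v)+j\bigl(\nu(u)-c\bigr).
\end{equation}

\begin{lemma}\label{lem:log}
If $c\leq0$, then $\nu(\Delta f)\geq\nu(f)$ for all $f\in\At$.
\end{lemma}

\begin{proof}
We may assume $f\neq0$. Form the determinant \eqref{eq:D} with $f$ and the chosen
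$g_1,\ldots,g_m$. It is a polynomial $D(t)\in\At[t]$. Its value $D(0)$ is the Gram determinant of the
gradients of algebraically independent real polynomials, so $D(0)\neq0$. The chain rule gives
\[
 \frac{D(t)}{D(0)}
 =\det\Bigl(\frac{\theta_lg_i^t}{g_l}\Bigr)_{i,l}
 =\det\Bigl(\frac{\theta_lg_i^t}{g_i}\Bigr)_{i,l}
 =1+\sum_{j=1}^rd_jt^j,\qquad d_j\in K.
\]
Here $g_i^t=\sum_jT_j(f,g_i)t^j$. By \eqref{eq:Tbound}, the coefficient of $t^j$ in
$\theta_lg_i^t/g_i$ has valuation at least $j\nu(f)$. Hence $d_j/f^j\in\mathcal O$.

At a real point where $D(0)$ does not vanish, Lemma~\ref{lem:det} shows that every
eigenvalue of $H_f$ is a root of
\[
 p(\lambda)=\lambda^{r+1}+\sum_{j=1}^r(-1)^jd_j\lambda^{r+1-j}.
\]
A real symmetric matrix is diagonalizable, so $p(H_f)=0$ at all these points.
Thus $p(H_f)=0$ as a matrix of rational functions.
It follows that $H_f/f$ is annihilated by a monic polynomial over $\mathcal O$.
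Its eigenvalues, and hence its trace $\Delta f/f$, are integral over $\mathcal O$.
By \eqref{eq:closed} this trace lies in $K$, so it lies in $\mathcal O$.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $c>0$.
\end{lemma}

\begin{proof}
Let $d=\deg g$. The component of degree $2d$ of $g_m=g\bar g$ is nonzero and
nonnegative on $\RR^n$. The constant $\Delta^dg_m$ is a positive multiple of its
mean over the unit sphere, so it is positive. If $c\leq0$, then
Lemma~\ref{lem:log} gives $0=\nu(\Delta^dg_m)\geq\nu(g_m)>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nopole}
We have $\nu(h)\geq0$ for all $h\in\At$.
\end{proposition}

\begin{proof}
In \eqref{eq:beta}, replace each $\beta_{ij}$ by its term of degree $-c$ in $s$.
This defines a nonzero symmetric biderivation $B^\ini$ of $\kappa[s,s^{-1}]$.
For $i,j<m$ we have $B(g_i,g_j)\in A$ and $\nu(g_ig_j)=0$, so $\nu(\beta_{ij})\geq0>-c$.
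These pairs do not contribute to $B^\ini$. With $\Theta=s\,\partial_s$ we therefore have
\begin{equation}\label{eq:initial}
 B^\ini(u,v)=s^{-c}\bigl(a\,\Theta u\,\Theta v+\Theta u\,\eta v+\eta u\,\Theta v\bigr).
\end{equation}
Here $a\in\kappa$, the derivation $\eta$ is a $\kappa$-linear combination of
$\theta_1,\ldots,\theta_{m-1}$, and $a$ and $\eta$ are not both zero.

Write $u^\ini$ for the lowest term of $0\neq u\in K$, and define $T_j^\ini$ from
$B^\ini$ by \eqref{eq:T}. By Lemma~\ref{lem:flow}(1), the term of degree
$\nu(h)+j(\nu(f)-c)$ in $T_j(f,h)$ is $T_j^\ini(f^\ini,h^\ini)$.
Since $h$ is a polynomial, Lemma~\ref{lem:flow}(2) gives
\begin{equation}\label{eq:vanish}
 T_j^\ini(f^\ini,h^\ini)=0\qquad(0\neq f\in K,\ j>\deg h).
\end{equation}
Suppose that $\nu(h)=-l<0$. We contradict \eqref{eq:vanish} in each of two cases.

Assume first that $\eta\neq0$. Choose $i<m$ with $\alpha=\eta g_i\neq0$, and take $f=g_i$.
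Then $f^\ini=f\in\kappa$ and $B^\ini(f,f)=0$, so the solution of \eqref{eq:HJ} is $S=f$.
The operator $B^\ini(f,\cdot)=\alpha s^{-c}\Theta$ is $\kappa$-linear. Hence, for every $j$,
\[
 j!\,T_j^\ini(f^\ini,h^\ini)
 =(-\alpha)^j\,l(l+c)\cdots\bigl(l+(j-1)c\bigr)\,s^{-jc}h^\ini\neq0 .
\]

Assume now that $\eta=0$. Then $a\neq0$, $\nu(\beta_{mm})=-c$, and $B^\ini$ is $\kappa$-bilinear.
Take $f=1/\beta_{mm}$, so that $f^\ini=\alpha s^c$ with $0\neq\alpha\in\kappa$.
Put $\mu=ac^2\alpha/2\neq0$. Equations \eqref{eq:HJ} and \eqref{eq:T} give
\[
 S=\frac{\alpha s^c}{1+\mu t},\qquad
 \mathcal D=\partial_t+\frac{2\mu}{c\,(1+\mu t)}\,\Theta .
\]
On $\kappa[[t]]\,h^\ini$ the operator $\Theta$ acts by $-l$. There we have
$\mathcal D=\sigma^{-1}\circ\partial_t\circ\sigma$, where $\sigma=(1+\mu t)^{-2l/c}$.
Consequently
\[
 \sum_{j\geq0}T_j^\ini(f^\ini,h^\ini)\,t^j=(1+\mu t)^{-2l/c}\,h^\ini .
\]
The exponent is negative, so this series is not a polynomial in $t$.
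\end{proof}

\begin{corollary}\label{cor:module}
The $A$-module $\At$ is finitely generated.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:nopole} holds for every prime of height one of $N$.
Hence $\At\otimes\CC\subset N$, and $N$ is a finite module over the Noetherian ring $A$.
\end{proof}

\subsection{Structure of the fibres}

It remains to find the subspace $E$. We use the higher products of \cite{MR1}
and the Jordan product of quadratic polynomials, as in \cite{MR0}.

\begin{proposition}\label{prop:structure}
Let $C\subset P$ be a subalgebra with $\Delta C\subset C$.
After a translation, there is a subspace $E$ such that the elements of $C$ are
constant along $E^\perp$ and form a Laplacian algebra on $E$.
\end{proposition}

\begin{proof}
Put $B_k(f,g)=\sum(\partial_{a_1}\cdots\partial_{a_k}f)(\partial_{a_1}\cdots\partial_{a_k}g)$.
Then $B_0(f,g)=fg$ and
\[
 2B_{k+1}(f,g)=\Delta B_k(f,g)-B_k(\Delta f,g)-B_k(f,\Delta g).
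\]
So $C$ is closed under all $B_k$.

Let $f\in C$ have degree $d\geq1$ and top homogeneous part $f^{\mathrm{top}}$.
The polynomial $B_{d-1}(f,f)$ is quadratic. Its Hessian is positive semidefinite, with kernel
$\{v:\partial_vf^{\mathrm{top}}=0\}$. Let $E^\perp$ be the intersection of these kernels
over all such $f$. Summing finitely many of these quadratic polynomials, we obtain an
element of $C$ whose Hessian $H$ has image $E$.

If two quadratic polynomials have Hessians $H$ and $H^k$, then their
bracket under $B$ has Hessian $2H^{k+1}$. The orthogonal projection $\Pi$ onto $E$
is a polynomial in $H$ without constant term. Hence there is $u\in C$ with
$\nabla u=\Pi x+v$ for some $v\in\RR^n$. Now $B(u,u)$ differs from $|\Pi(x+v)|^2$
by a constant. After a translation we thus have $|\Pi x|^2\in C$.

It follows that $C$ is stable under the Euler operator of $E$. So it is spanned by
polynomials homogeneous in the variables of $E$. Let $f$ be such a polynomial, of degree $j$
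in these variables. Since $f^{\mathrm{top}}$ is constant along $E^\perp$, the total
degree of $f$ is also $j$. Therefore $f$ is constant along $E^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Corollary~\ref{cor:module}. Part (2) follows from \eqref{eq:closed} and
Proposition~\ref{prop:structure}. The level sets of $\At$ in $\RR^n$ are the products of
$E^\perp$ with its level sets in $E$. By Theorem~\ref{thm:MR} and the remarks following it,
they are smooth and pairwise equidistant. By (1), a homomorphism $A\to\RR$ has only
finitely many extensions to $\At$. This proves (3).
\end{proof}

\begin{corollary}\label{cor:finite}
For a subalgebra $A\subset P$ the following are equivalent.
\begin{enumerate}
\item $A=P^G$ for a finite group $G$ of isometries of $\RR^n$.
\item $A$ is finitely generated, normal, of dimension $n$, and closed under $B$.
\end{enumerate}
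\end{corollary}

\begin{proof}
The implication from (1) to (2) is classical. Assume (2). Then $\At=P$, so $P$ is
finite over $A$. Let $G$ be the group of complex affine isometries of $\CC^n$ fixing
all elements of $A$.

Let $x,x'\in\CC^n$ lie over the same general point of $\operatorname{Spec}A_\CC$.
There is a local biholomorphism $\psi$ with $\psi(x)=x'$ which fixes $A$.
Since $B(A,A)\subset A$ and $A$ contains local coordinates at $x$, the map $\psi$
preserves $B$. It is thus a local isometry, and extends to an element of $G$.
Hence $G$ acts simply transitively on a general fibre. In particular $G$ is finite, and
$(P\otimes\CC)^G$ is finite and birational over $A_\CC$. By normality the two rings coincide.

The group $G$ is stable under complex conjugation. So the barycentre of the orbit
$G\cdot0$ is a real fixed point, which we take as origin. For $\psi\in G$,
the element $\psi\bar\psi^{-1}=\psi\bar\psi^{\mathsf T}$ of $G$ is a positive
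definite Hermitian matrix of finite order. It is the identity, so $\psi$ is real.
\end{proof}

\begin{remark}
The passage from $A$ to $\At$ is needed: $\RR[x^4,x^6]$ is closed under $B$ but not
under $\Delta$. Finite generation is needed as well. For any $h\in P$ the algebra
$\RR+h^2P$ is closed under $B$, and the zero set of $h$, if nonempty, is one of its level sets.
Finally, finiteness fails for indefinite metrics. The algebra $\RR[x,xy]$ is closed under
$(f,g)\mapsto f_xg_y+f_yg_x$, and $y$ is algebraic but not integral over it.
\end{remark}

\subsection*{Disclosure of AI use.}
The results and the text of this paper were produced by an AI system.

\end{document}
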